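\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\ma}{\mathcal{A}}
\newcommand{\mb}{\mathcal{B}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mn}{\mathcal{N}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}{Claim}
\newtheorem{con}{Construction}
\newtheorem*{conj}{Conjecture}

\begin{document}

\title{\bf Non-trivial families with one intersection size\\ and a conjecture of Hall}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of $k$-sets is exactly $\lambda$-intersecting if distinct members always share exactly $\lambda$ points, and non-trivial if no point lies in all members. Hall conjectured in 1977 that, for fixed $\lambda$ and large $k$, a family with both properties has at most $k(k-1)/\lambda+1$ members. We disprove this for every $\lambda\ge5$. For each fixed $\lambda\ge3$, we show that the maximum size lies between $(\frac14-o(1))k^2$ and $(\frac13+o(1))k^2$. We also prove a Hilton-Milner type theorem: if $n=k-\lambda\ge28$ and $\lambda\ge n/3+2$, then the size is at most $(\lambda+1)n+1$. The families attaining this bound are characterized, and they exist whenever $n$ is a prime power and $\lambda\le n$.
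\end{abstract}

\section{Introduction}

Let $k>\lambda$ be positive integers, and put $n=k-\lambda$ throughout. A finite family $\mf$ of $k$-sets is \emph{exactly $\lambda$-intersecting} if $|F\cap G|=\lambda$ for all distinct $F,G\in\mf$. No restriction is placed on the ground set. We call $\mf$ \emph{trivial} if some point belongs to all its members, and \emph{non-trivial} otherwise. For short, a non-trivial exactly $\lambda$-intersecting family of $k$-sets is called a \emph{$(k,\lambda)$-family}, and $M(k,\lambda)$ denotes the maximum size of such a family. Trivial families can be arbitrarily large. Determining $M(k,\lambda)$ is the counterpart, for a single intersection size, of the problem solved by Hilton and Milner \cite{HM} for intersecting families.

Settling a problem of Erd\H{o}s and Lov\'asz, Deza \cite{Deza74} proved a theorem which gives $M(k,\lambda)\le k^2-k+1$. The members of a $(k,\lambda)$-family form a binary equidistant code of distance $2n$, and the largest such codes were related to projective planes of order $n$ by Deza \cite{Deza73}, van Lint \cite{vL} and Hall \cite{Hall-codes}. In the dual language of regular pairwise balanced designs, this line of work led to the bound $M(k,\lambda)\le\max\{\lambda+2,\,n^2+n+1\}$; see the survey \cite{DMV}.

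The blocks of a symmetric design with block size $k$ and index $\lambda$ form a $(k,\lambda)$-family of size $k(k-1)/\lambda+1$. Stanton and Mullin \cite{SM} conjectured that no $(k,\lambda)$-family is larger, that is,
\begin{equation}\label{eq-SM}
M(k,\lambda)\le\frac{k(k-1)}{\lambda}+1.
\end{equation}
For $\lambda=1$ this is Deza's bound. Hall \cite{Hall} proved \eqref{eq-SM} for $\lambda=2$ and found counterexamples for each $\lambda\ge3$. He proposed that such exceptions occur only when $k$ is small in terms of $\lambda$.

\begin{conj}[Hall \cite{Hall}; see also \cite{Chowdhury}]
For every positive integer $\lambda$ there is an integer $k_\lambda$ such that \eqref{eq-SM} holds whenever $k\ge k_\lambda$.
\end{conj}

Chowdhury \cite{Chowdhury} treated the case $\lambda=3$. She also showed that a $(k,\lambda)$-family $\mf$ obeying the bound in \eqref{eq-SM} covers at least $\binom{|\mf|}{2}$ pairs of points, as conjectured by Frankl and F\"uredi \cite{FF}.

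Our first result shows that Hall's conjecture is false. The coefficient of $k^2$ in $M(k,\lambda)$ does not even tend to zero as $\lambda$ grows.

\begin{thm}\label{LOWER}
Let $k$ and $\lambda$ be integers with $\lambda\ge2$, and let $q$ be a prime power with $q\ge2\lambda-3$. If $k\ge2q+\lambda+1$, then
$$M(k,\lambda)\ge q^2+\lambda-1.$$
Consequently $M(k,\lambda)\ge(\frac14-o(1))k^2$ for fixed $\lambda$ as $k\to\infty$, and for every $\lambda\ge5$ the inequality \eqref{eq-SM} fails for all sufficiently large $k$.
\end{thm}

Our second result is an upper bound for all $\lambda\ge3$. For fixed $\lambda$, it exceeds the bound in Theorem \ref{LOWER} by a factor of only $\frac43+o(1)$. For $\lambda=3$, part (ii) is the inequality \eqref{eq-SM}.

\begin{thm}\label{UPPER}
Let $k$ and $\lambda$ be integers with $\lambda\ge3$ and $n=k-\lambda\ge28$. Every $(k,\lambda)$-family $\mf$ has the following properties.
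\begin{itemize}
\item[\rm(i)] $|\mf|\le\max\left\{\frac13n^2+3n,\ (\lambda+1)n+1\right\}$.
\item[\rm(ii)] If $\lambda\le\frac n4+1$, then $|\mf|\le\frac13(n+2)(n+3)+1$.
\item[\rm(iii)] If $4\le\lambda\le\frac n4+1$ and $|\mf|>\frac14n^2+4n$, then there is a $(\lambda-2)$-set $C$ such that each member of $\mf$ misses at most one point of $C$, and each point of $C$ is missed by at most $n$ members.
\end{itemize}
\end{thm}

The second term in Theorem \ref{UPPER} (i) is attained by two kinds of families. A \emph{net} of order $n$ and degree $r$ consists of an $n^2$-set and $r$ partitions of it, called \emph{parallel classes}, into \emph{lines} of size $n$, such that lines from different classes share exactly one point. For $r\ge3$, such a net is equivalent to $r-2$ mutually orthogonal Latin squares of order $n$, and it exists if $n$ is a prime power and $r\le n+1$ (see \cite{CD}).

\begin{con}\label{n1}
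Suppose $\lambda\ge2$. Take a net of order $n$ and degree $\lambda+1$ on a set $X$. Let $C$ be a $(\lambda+1)$-set and $Z$ an $(n-1)$-set, with $X$, $C$ and $Z$ pairwise disjoint, and denote the parallel classes by $R_c$ for $c\in C$. Define
$$\mn_1=\left\{(C\setminus\{c\})\cup\ell:\ c\in C,\ \ell\in R_c\right\}\cup\{C\cup Z\}.$$
Then $\mn_1$ is a $(k,\lambda)$-family of size $(\lambda+1)n+1$.
\end{con}

\begin{con}\label{n2}
Suppose $\lambda\ge2$. Let $C,X_1,\dots,X_{n+1}$ be pairwise disjoint sets with $|C|=\lambda$ and $|X_j|=n$. Let $W\subseteq C\times X_1\times\dots\times X_{n+1}$ be a set of words such that distinct words agree in exactly two positions, and each $c\in C$ is the first entry of exactly $n$ words. Define
$$\mn_2=\left\{(C\setminus\{c\})\cup\{x_1,\dots,x_{n+1}\}:\ (c,x_1,\dots,x_{n+1})\in W\right\}\cup\{C\cup X_j:\ 1\le j\le n+1\}.$$
Then $\mn_2$ is a $(k,\lambda)$-family of size $(\lambda+1)n+1$.
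\end{con}

Construction \ref{n1} is a form of the classical block complementation of Ryser \cite{Ryser} and Woodall \cite{Woodall}. Our third result says that, for large $\lambda$, nothing larger than these two constructions exists.

\begin{thm}\label{EXACT}
Let $k$ and $\lambda$ be integers with $n=k-\lambda\ge28$ and $\lambda\ge\frac n3+2$. Suppose $\mf$ is a $(k,\lambda)$-family. Then $|\mf|\le(\lambda+1)n+1$, with equality exactly in the following cases.
\begin{itemize}
\item[\rm(i)] $\mf$ is given by Construction \ref{n1}.
\item[\rm(ii)] $\lambda\le\frac n2$ and $\mf$ is given by Construction \ref{n2}.
\end{itemize}
Moreover, if $n$ is a prime power, then {\rm(i)} occurs for $\lambda\le n$ and {\rm(ii)} occurs for $\lambda\le\frac n2$. If $\lambda>\frac n2$, then $M(k,\lambda)=(\lambda+1)n+1$ if and only if there are $\lambda-1$ mutually orthogonal Latin squares of order $n$.
\end{thm}

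Sections \ref{S2}, \ref{S3} and \ref{S4} contain the proofs of the three theorems. In Section \ref{S5} we show that the constant $\frac13$ is sharp for $\lambda=3$, and discuss $\lambda=4$, the only value for which Hall's conjecture remains undecided. Two numerical estimates are postponed to Section \ref{S6}.

\section{Proof of Theorem \ref{LOWER}}\label{S2}

We begin with a trivial family having $\lambda-1$ common points, and add one member missing each of them. The plane used has order about $k/2$, so that a new member has room for two whole parallel classes.

\begin{proof}[\bf Proof of Theorem \ref{LOWER}]
Consider an affine plane of order $q$, and regard its lines as elements of the ground set. Since $q+1\ge2\lambda-2$, we can choose distinct parallel classes $R_1,\dots,R_{2\lambda-2}$. Let $C=\{c_1,\dots,c_{\lambda-1}\}$ and a $3$-set $K$ be disjoint sets of new elements. For each point $p$ of the plane and each $i\in\{1,\dots,\lambda-1\}$, put
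$$A_p=C\cup\{\ell:\ \ell\text{ is a line through }p\},\qquad B_i=(C\setminus\{c_i\})\cup R_{2i-1}\cup R_{2i}\cup K.$$
Two points lie on exactly one line, and each point lies on exactly one line of each parallel class. Hence, for $p\neq p'$ and $i\neq j$,
$$|A_p\cap A_{p'}|=(\lambda-1)+1,\qquad|A_p\cap B_i|=(\lambda-2)+2,\qquad|B_i\cap B_j|=(\lambda-3)+3.$$
The intersection of all the sets $A_p$ is $C$, and $c_i\notin B_i$. Thus no element is common to all these $q^2+\lambda-1$ sets.

We have $|A_p|=q+\lambda\le k$ and $|B_i|=2q+\lambda+1\le k$. Enlarge each set to size $k$ with new elements used in no other set. This changes no intersection, so we obtain a $(k,\lambda)$-family of size $q^2+\lambda-1$.

Now fix $\lambda$, and let $q$ be the largest prime not exceeding $(k-\lambda-1)/2$. By the prime number theorem, $q=(\frac12-o(1))k$ as $k\to\infty$. Therefore $M(k,\lambda)\ge(\frac14-o(1))k^2$. For $\lambda\ge5$, the right-hand side of \eqref{eq-SM} is at most $\frac15k^2+1$, which is smaller once $k$ is large.
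\end{proof}

For example, $q=23$ gives $M(52,5)\ge533$, whereas \eqref{eq-SM} allows at most $531$ members.

\section{Proof of Theorem \ref{UPPER}}\label{S3}

Throughout this section, $\lambda\ge3$, $n\ge28$, and $\mf$ is a $(k,\lambda)$-family of size $m$. The \emph{degree} $d(x)$ of a point $x$ is the number of members containing it. For any real numbers $y_F$ $(F\in\mf)$, expanding the squares gives
\begin{equation}\label{eq-form}
\sum_x\Big(\sum_{F\ni x}y_F\Big)^2=n\sum_Fy_F^2+\lambda\Big(\sum_Fy_F\Big)^2.
\end{equation}
Put $v=m+n/\lambda$. The next lemma is a version of the degree inequality of Deza \cite{Deza73} and of McCarthy and Vanstone \cite{MV}. The resulting division into heavy and light points also underlies \cite{Chowdhury,Hall}.

\begin{lem}\label{deza}
Let $x$ be a point and $r$ a positive real number. If $\min\{d(x),v-d(x)\}\ge n+r$, then $v\le(n+r)^2/r$.
\end{lem}
\begin{proof}
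Let $d=d(x)$ and $\theta=d/v$, so that $0<\theta<1$. Take $y_F=1-\theta$ if $x\in F$, and $y_F=-\theta$ otherwise. Then $\sum_Fy_F=d-\theta m=\theta n/\lambda$, and the right-hand side of \eqref{eq-form} equals
$$n\left(d-2\theta d+\theta^2m+\theta^2n/\lambda\right)=nd(1-\theta).$$
The term of $x$ on the left-hand side is $d^2(1-\theta)^2$. Hence $d(v-d)\le nv$. The function $s(v-s)$ increases on $[0,v/2]$, so $(n+r)(v-n-r)\le nv$. This rearranges to $rv\le(n+r)^2$.
\end{proof}

A point is \emph{heavy} if its degree exceeds $v/2$, and \emph{light} otherwise. We say that $\mf$ is \emph{large} if
\begin{equation}\label{eq-large}
m>\tfrac14n^2+4n\quad\text{and}\quad m\ge(\lambda+1)n+1.
\end{equation}

\begin{lem}\label{degrees}
Suppose $\mf$ is large. Then each light point has degree at most $n+3$, and each heavy point is missed by at least one and at most $n$ members.
\end{lem}
\begin{proof}
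If a light point has degree at least $n+4$, then Lemma \ref{deza} with $r=4$ gives $m<v\le\frac14n^2+2n+4$, contrary to \eqref{eq-large}.

Let $x$ be heavy. Some member misses $x$ because $\mf$ is non-trivial. If at least $n+1$ members miss $x$, then $d(x)>v-d(x)\ge n+1+n/\lambda$. Lemma \ref{deza} with $r=1+n/\lambda$ gives
$$m\le\frac{n^2}{r}+2n+r-\frac n\lambda=\frac{\lambda n^2}{n+\lambda}+2n+1.$$
By Lemma \ref{ineq1}, this also contradicts \eqref{eq-large}.
\end{proof}

Let $C$ be the set of heavy points, and let $\mu=\lambda-|C|$, which may be negative. For $F\in\mf$, put $H_F=C\setminus F$ and $L_F=F\setminus C$. For distinct $F,G\in\mf$ we have
\begin{equation}\label{eq-light}
|L_F|=n+\mu+|H_F|,\qquad|L_F\cap L_G|=\mu+|H_F\cup H_G|.
\end{equation}
In particular, $L_F$ meets every member in at least $\mu+|H_F|$ points. So a member missing part of $C$ supplies a multiple cover of $\mf$ by points of small degree, and we shall bound $m$ by counting through such covers.

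Split $\mf$ into
$$\ma=\{F\in\mf:\ H_F=\emptyset\},\qquad\mb=\mf\setminus\ma.$$
If $\mf$ is large, then Lemma \ref{degrees} gives
\begin{equation}\label{eq-B}
|\mb|\le\sum_{F\in\mf}|H_F|\le(\lambda-\mu)n,
\end{equation}
and, for each $F\in\mf$,
\begin{equation}\label{eq-cover}
\sum_{G\neq F}\left(\mu+|H_F\cup H_G|\right)=\sum_{x\in L_F}(d(x)-1)\le(n+2)(n+\mu+|H_F|).
\end{equation}

\begin{lem}\label{three}
Suppose $\mf$ is large. Then $\mu+|H_F|\le3$ for every $F\in\mf$. If equality holds for some $F$, then $m\le\frac13(n+2)(n+3)+1$.
\end{lem}
\begin{proof}
Suppose $t=\mu+|H_F|$ is positive. By \eqref{eq-cover}, we have $m\le(n+2)(1+n/t)+1$. For $t=3$ this is the stated bound. For $t\ge4$ it gives $m\le\frac14n^2+\frac32n+3$, contrary to \eqref{eq-large}.
\end{proof}

\subsection{The case $\mu\ge1$}

\begin{lem}\label{mu2}
Suppose $\mf$ is large and $\mu\ge2$. Then $m\le\frac13(n+2)(n+3)+1$. If in addition $\lambda\ge4$, then $|C|=\lambda-2$ and $|H_F|\le1$ for every $F\in\mf$.
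\end{lem}
\begin{proof}
If $C=\emptyset$, then $\mu=\lambda\ge3$, and Lemma \ref{three} forces $\lambda=3$ and gives the bound. If $C\neq\emptyset$, then $H_F\neq\emptyset$ for some $F$. Now Lemma \ref{three} forces $\mu=2$ and $\max_F|H_F|=1$, and again gives the bound.
\end{proof}

\begin{lem}\label{mu1}
Suppose $\mf$ is large and $\mu=1$. Then $m<\min\left\{(\lambda+3)n,\ \frac13n^2+3n\right\}$.
\end{lem}
\begin{proof}
By Lemma \ref{three}, we have $|H_F|\le2$ for every $F\in\mf$. By \eqref{eq-light}, two members of $\ma$ share exactly one light point. Hence each pair of light points lies in at most one member of $\ma$.

\begin{cl}\label{cl1}
$|\ma|\le\frac14(n^2+7n+4)$.
\end{cl}
\begin{proof}
Assume first that $|H_F|=2$ for some $F$. Then $|L_F|=n+3$, and each member of $\ma$ contains three points of $L_F$, hence three pairs. So $|\ma|\le\frac13\binom{n+3}{2}\le\frac14(n^2+7n+4)$.

Now assume that $|H_F|\le1$ for every $F$. Since $|C|=\lambda-1\ge2$ and each heavy point is missed by some member, there are $F,G\in\mf$ such that $H_F$ and $H_G$ are distinct singletons. Put
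$$K=L_F\cap L_G,\qquad U=L_F\setminus K,\qquad V=L_G\setminus K.$$
By \eqref{eq-light}, we have $|K|=3$ and $|U|=|V|=n-1$, and each member of $\ma$ meets each of $L_F$ and $L_G$ in exactly two points. For $j\in\{0,1,2\}$, let $a_j$ be the number of members of $\ma$ with exactly $j$ points in $K$. Such a member has $2-j$ points in each of $U$ and $V$. Counting the pairs inside $K$, the pairs in $K\times U$, and the pairs in $U\times V$, we get
$$a_2\le3,\qquad a_1\le3(n-1),\qquad4a_0+a_1\le(n-1)^2.$$
Therefore $|\ma|\le\frac14(n-1)^2+\frac34a_1+a_2\le\frac14(n^2+7n+4)$.
\end{proof}

\begin{cl}\label{cl2}
$|\ma|<\frac{15}4n$.
\end{cl}
\begin{proof}
We may assume $\ma\neq\emptyset$. Put $a=|\ma|/n$ and $b=|\mb|/n$. By \eqref{eq-large} and Claim \ref{cl1},
$$a+b>\frac n4+4\ge11,\qquad b>\frac94-\frac1n>2.$$
Let $g_F$ be the characteristic vector of $L_F\cup H_F$. For distinct $F,G\in\mf$, \eqref{eq-light} gives
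$$\langle g_F,g_F\rangle=n+1+2|H_F|,\qquad\langle g_F,g_G\rangle=1+|H_F|+|H_G|.$$
Let $u$ and $w$ be the averages of $g_F$ over $\ma$ and over $\mb$, respectively, and let $h\ge1$ be the average of $|H_F|$ over $\mb$. Then
$$\langle u,u\rangle=1+\frac1a,\qquad\langle u,w\rangle=1+h,\qquad\langle w,w\rangle=1+2h+\frac1b.$$
It follows that
$$0\le\|3u-2w\|^2=1-4h+\frac9a+\frac4b\le\frac9a+\frac4b-3.$$
Lemma \ref{ineq2} now gives $a<\frac{15}4$.
\end{proof}

By Claim \ref{cl2} and \eqref{eq-B}, we have $m<\frac{15}4n+(\lambda-1)n<(\lambda+3)n$.

It remains to prove $m<\frac13n^2+3n$. If $|H_F|=2$ for some $F$, this follows from Lemma \ref{three}. Otherwise, pick $F\in\mb$. A term on the left of \eqref{eq-cover} equals $2$ if $G\in\ma$ or $H_G=H_F$, and equals $3$ in all other cases. At most $n-1$ members $G\neq F$ satisfy $H_G=H_F$. Thus
$$3(m-1)-|\ma|-(n-1)\le(n+2)^2.$$
Using Claim \ref{cl2} and $n\ge28$, we obtain $3m<n^2+\frac{35}4n+6<n^2+9n$.
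\end{proof}

\subsection{The case $\mu\le0$}

\begin{lem}\label{mu0}
Suppose $\mf$ is large and $\mu\le0$. Then $m=(\lambda+1)n+1$ and $(\mu,|\ma|)\in\{(0,n+1),(-1,1)\}$. Moreover, $|H_F|=1$ for every $F\in\mb$, and each heavy point is missed by exactly $n$ members.
\end{lem}
\begin{proof}
We distinguish four cases.

\medskip
\noindent{\bf Case 1.} $\mu=0$.
\medskip

By \eqref{eq-light}, the sets $L_G$ with $G\in\ma$ are pairwise disjoint. Since $C\neq\emptyset$, there is some $F\in\mb$. Each of these sets contains $|H_F|$ of the $n+|H_F|$ points of $L_F$, so $|\ma|\le n+1$. Also $|\mb|\le\lambda n$ by \eqref{eq-B}. Since $m\ge(\lambda+1)n+1$, we have $|\ma|=n+1$, and both inequalities in \eqref{eq-B} are equalities. This proves all the assertions.

\medskip
\noindent{\bf Case 2.} $\mu=-1$.
\medskip

Here $|C|=\lambda+1$, so at most one member contains $C$. Also $|\mb|\le(\lambda+1)n$ by \eqref{eq-B}. As in Case 1, equality holds throughout, and the assertions follow.

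\medskip
\noindent{\bf Case 3.} $\mu=-2$.
\medskip

By \eqref{eq-light}, we have $|H_F\cup H_G|\ge2$ for distinct $F$ and $G$. Consider the members $F$ with $|H_F|\le1$. Either there is at most one of them, or their sets $H_F$ are distinct singletons. In both cases $\sum_F(2-|H_F|)\le\lambda+2$. Then \eqref{eq-B} gives $2m\le(\lambda+2)(n+1)<2(\lambda+1)n$, contrary to \eqref{eq-large}.

\medskip
\noindent{\bf Case 4.} $\mu\le-3$.
\medskip

Put $p=-\mu$. Since $|H_F\cup H_G|\ge p$ for distinct $F$ and $G$, all members but at most one satisfy $|H_F|\ge\lceil p/2\rceil$. By \eqref{eq-B} and $\lambda\ge3$,
$$m-1\le\frac{(\lambda+p)n}{\lceil p/2\rceil}\le\left(\frac\lambda2+2\right)n<(\lambda+1)n,$$
contrary to \eqref{eq-large}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{UPPER}]
Since $n\ge28$, we have
\begin{equation}\label{eq-chain}
\tfrac14n^2+4n<\tfrac13(n+2)(n+3)+1<\tfrac13n^2+3n;
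\end{equation}
indeed, the two differences are $\frac1{12}n(n-28)+3$ and $\frac43n-3$. Thus (i) holds if $\mf$ is not large. If $\mf$ is large, then (i) follows from Lemmas \ref{mu2}, \ref{mu1} and \ref{mu0}.

Now let $\lambda\le\frac n4+1$. By \eqref{eq-chain}, we may assume $m>\frac14n^2+4n$ in (ii) as well as in (iii). Then $m>(\lambda+3)n$. So $\mf$ is large, and Lemmas \ref{mu1} and \ref{mu0} exclude $\mu\le1$. Parts (ii) and (iii) now follow from Lemmas \ref{mu2} and \ref{degrees}.
\end{proof}

\section{Proof of Theorem \ref{EXACT}}\label{S4}

We first produce the words required in Construction \ref{n2}. The idea of factoring a plane by an involution comes from Hughes's construction of semibiplanes \cite{Hughes}.

\begin{lem}\label{words}
Let $n$ be a prime power and $\lambda$ an integer with $2\le\lambda\le\frac n2$. Then a set $W$ as in Construction \ref{n2} exists.
\end{lem}
\begin{proof}
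The involution $\sigma(x,y)=(-x,1-y)$ of the affine plane $\mathbb F_n^2$ preserves the direction of each line. The map $y\mapsto1-y$ has $\lfloor n/2\rfloor$ orbits of size two on $\mathbb F_n$. Let $C$ consist of $\lambda$ of them. Let $\Omega$ be the set of pairs $\{P,\sigma P\}$ such that the second coordinate of $P$ lies in an orbit from $C$. Then $|\Omega|=\lambda n$.

Assign to each $\{P,\sigma P\}\in\Omega$ a word of length $n+2$. Its first $n+1$ positions are indexed by the directions of the plane, starting with the horizontal one. The entry for a direction is $\{\ell,\sigma\ell\}$, where $\ell$ is the line through $P$ in that direction. Each of these positions takes at most $n$ values. The values in the first position correspond to the elements of $C$, and each occurs $n$ times.

The last entry is the line through $P$ and $\sigma P$. It is fixed by $\sigma$ and is not horizontal. It is vertical if $n$ is even, and passes through $(0,\frac12)$ if $n$ is odd. So the last position also takes at most $n$ values.

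The words of distinct pairs $\{P,\sigma P\}$ and $\{Q,\sigma Q\}$ agree at a direction if and only if it is the direction of $P-Q$ or of $P-\sigma Q$. These two directions coincide if and only if $P$ lies on the line through $Q$ and $\sigma Q$, that is, if and only if the last entries agree. In either case the words agree in exactly two positions. Relabel the values in positions $2,\dots,n+2$ by elements of $X_1,\dots,X_{n+1}$ to obtain $W$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{EXACT}]
The hypothesis on $\lambda$ gives $(\lambda+1)n+1>\frac13n^2+3n$, so the bound follows from Theorem \ref{UPPER} (i). Both constructions attain it.

Conversely, suppose $|\mf|=(\lambda+1)n+1$, and use the notation of Section \ref{S3}. By \eqref{eq-chain}, $\mf$ is large, and Lemmas \ref{mu2} and \ref{mu1} exclude $\mu\ge1$. By Lemma \ref{mu0}, we have $\mu\in\{-1,0\}$, and $\mb$ is partitioned into the subfamilies
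$$\mb_c=\{F\in\mf:\ H_F=\{c\}\}\qquad(c\in C),$$
each of size $n$.

\medskip
\noindent{\bf Case 1.} $\mu=-1$.
\medskip

By \eqref{eq-light}, the sets $L_F$ with $F\in\mb$ have size $n$. Two of them are disjoint if they come from the same $\mb_c$, and share one point otherwise. Hence, for $F\in\mb\setminus\mb_c$, the $n$ sets coming from $\mb_c$ cover $L_F$. So all the $\mb_c$ give partitions of one $n^2$-set, and these form a net of degree $\lambda+1$. Again by \eqref{eq-light}, the unique member of $\ma$ has $n-1$ light points, none of which lies in the net. Thus (i) holds.

\medskip
\noindent{\bf Case 2.} $\mu=0$.
\medskip

By \eqref{eq-light}, the members of $\ma$ are $C\cup X_1,\dots,C\cup X_{n+1}$, where the $X_j$ are pairwise disjoint $n$-sets of light points. For $F\in\mb$, the set $L_F$ has size $n+1$ and meets each $X_j$ once. So each $F\in\mb_c$ determines a word $(c,x_1,\dots,x_{n+1})$. Two members of $\mb$ share one light point if they lie in the same $\mb_c$, and two otherwise. Thus distinct words agree in exactly two positions, and $\mf$ is given by Construction \ref{n2}.

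We still have to show $\lambda\le\frac n2$. For a light point $x$, let $z_c(x)$ be the number of members of $\mb_c$ containing $x$. For distinct $c,c'\in C$,
$$\sum_xz_c(x)^2=n(n+1)+n(n-1)=2n^2,\qquad\sum_xz_c(x)z_{c'}(x)=2n^2.$$
Hence $\sum_x(z_c(x)-z_{c'}(x))^2=0$, so all the $z_c$ are equal to one function $z$.

Assume $\lambda>\frac n2$. Lemma \ref{degrees} gives $\lambda z(x)\le n+3<3\lambda$, so $z(x)\le2$ for all $x$. Any two members of $\mb_c$ share exactly one light point, so exactly $\binom n2$ points have $z(x)=2$. As $\binom n2>n+1$, two such points $x$ and $x'$ lie in the same $X_j$. Each lies in $2\lambda$ members of $\mb$, and no member of $\mb$ contains both. In \eqref{eq-form}, take $y_F=1$ if $x\in F\in\mb$, take $y_F=-1$ if $x'\in F\in\mb$, and take $y_F=0$ otherwise. Keeping only the terms of $x$ and $x'$, we get $2(2\lambda)^2\le4\lambda n$, a contradiction. Thus (ii) holds.

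\medskip
The last two assertions of the theorem follow from Lemma \ref{words} and the facts on nets recalled in the introduction.
\end{proof}

\section{The cases $\lambda=3$ and $\lambda=4$}\label{S5}

The constant $\frac13$ in Theorem \ref{UPPER} cannot be lowered for all $\lambda\ge3$ at once. We verify this by adapting a construction of F\"uredi \cite{Furedi}.

\begin{thm}\label{lambda3}
$M(k,3)=(\frac13+o(1))k^2$ as $k\to\infty$.
\end{thm}
\begin{proof}
The upper bound is Theorem \ref{UPPER} (ii). For the lower bound, let $q$ be the largest prime with $q\equiv1\pmod3$ and $q\le k-3$. By the prime number theorem for arithmetic progressions, $q=(1-o(1))k$.

Let $\Gamma$ be the subgroup of order $3$ in $\mathbb F_q^*$, and let $[x]$ denote the $\Gamma$-orbit of $x\in\mathbb F_q^2\setminus\{0\}$. For the one-dimensional subspaces $D$ of $\mathbb F_q^2$, take pairwise disjoint $3$-sets $K_D$ of new elements. For each of the $(q^2-1)/3$ orbits $[a]$, put
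$$F_{[a]}=\{[x]:\ a\cdot x\in\Gamma\}\cup K_{\langle a\rangle}.$$
This set has size $q+3$. If $a$ and $b$ are linearly independent, then nine vectors $x$ satisfy $a\cdot x\in\Gamma$ and $b\cdot x\in\Gamma$, and they form three orbits. If $\langle a\rangle=\langle b\rangle$ and $[a]\neq[b]$, then $F_{[a]}\cap F_{[b]}=K_{\langle a\rangle}$. So the family is exactly $3$-intersecting. Since $q\ge7$, each $K_D$ is the intersection of two members, so the family is non-trivial. Enlarging the members to size $k$ as in Section \ref{S2} gives $M(k,3)\ge(q^2-1)/3$.
\end{proof}

Hall's conjecture therefore holds for $\lambda\le3$ and fails for $\lambda\ge5$. Our results do not decide it for $\lambda=4$, where the bound of Theorem \ref{LOWER} and the right-hand side of \eqref{eq-SM} have the same leading term. Nor do they determine the leading coefficient of $M(k,\lambda)$ for fixed $\lambda\ge4$. By Theorem \ref{UPPER} (iii), a coefficient above $\frac14$ could only come from families with $\lambda-2$ points each lying in all but at most $n$ members.

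\section{Inequalities}\label{S6}

The two estimates below were needed for Lemmas \ref{degrees} and \ref{mu1}.

\begin{lem}\label{ineq1}
Let $n$ and $\lambda$ be integers with $n\ge8$ and $\lambda\ge3$. Then
$$\frac{\lambda n^2}{n+\lambda}+2n+1<\max\left\{(\lambda+1)n+1,\ \frac14n^2+4n\right\}.$$
\end{lem}
\begin{proof}
If $\lambda^2>n+\lambda$, then
$$\frac{\lambda n}{n+\lambda}=\lambda-\frac{\lambda^2}{n+\lambda}<\lambda-1,$$
so the left-hand side is less than $(\lambda+1)n+1$. Otherwise $\lambda(\lambda-1)\le n$. This implies $\lambda\le\frac n4+1$ when $\lambda\ge4$, and the same holds for $\lambda=3$ because $n\ge8$. The left-hand side is then less than $(\lambda+2)n+1\le\frac14n^2+3n+1<\frac14n^2+4n$.
\end{proof}

\begin{lem}\label{ineq2}
Let $a$ and $b$ be positive real numbers with $b\ge2$ and $a+b>11$. If $\frac9a+\frac4b\ge3$, then $a<\frac{15}4$.
\end{lem}
\begin{proof}
From $b\ge2$ we get $a\le9$. The hypothesis $\frac9a+\frac4b\ge3$ is equivalent to $(a-3)(3b-4)\le12$. If $a\ge\frac{15}4$, then $b>11-a$ gives
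$$(a-3)(3b-4)>(a-3)(29-3a).$$
The right-hand side is concave in $a$, with values $\frac{213}{16}$ at $a=\frac{15}4$ and $12$ at $a=9$. So it is at least $12$ on $[\frac{15}4,9]$, a contradiction.
\end{proof}

\end{document}
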